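# Electing a Leader in a Clique with Optimal Message and Round Complexities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study deterministic leader election in a synchronous complete network of $n$ nodes that do not know where their ports lead. Afek and Gafni showed in 1985 that messages can be traded for rounds in this model, but the exact rate has remained unknown. The best $k$-round algorithm sends $O(kn^{1+1/\lceil k/2\rceil})$ messages, while the best lower bound for constant $k$ is $\Omega(n^{1+1/(k-1)})$. Both are due to Kutten, Robinson, Tan and Zhu. We close the gap for every $k$: the message complexity is $\Theta(kn^{1+1/\lceil k/2\rceil})$ for $k\le 2\ln n$, and $\Theta(n\log n)$ for larger $k$.

Our lower bound holds even if all nodes start together, messages have unbounded length, and there are only $32nk$ possible identifiers. In particular, polynomial-time algorithms need $\Omega(n\log n)$ messages already for $O(\log n)$-bit identifiers. The previous proof of this bound under a simultaneous start needed more than $n^{\log_2 n}$ identifiers. We also obtain the same tight trade-off for agreement.

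## 1 Introduction

Leader election is a basic symmetry-breaking task in distributed computing: the nodes of a network must single out exactly one of themselves. We consider its classical form on a *clique*. Every two nodes share a link, but a node knows its links only by local port numbers. Any node can reach any other in one step, so the whole difficulty lies in doing so with few messages. One round suffices if everybody sends its identifier to everybody, at a cost of $\Theta(n^2)$ messages. With $O(\log n)$ rounds, $O(n\log n)$ messages suffice [AG91].

**Electing a leader in few rounds.** Afek and Gafni [AG91] initiated the study of the range between these extremes. For even $k$, they gave a $k$-round algorithm with $O(kn^{1+2/k})$ messages. When an adversary decides when nodes wake up, they proved a lower bound of $\Omega(n\log n)$, and of $\Omega(kn^{1+1/(2k)})$ for $k\le\frac12\log_2 n$. Kutten, Robinson, Tan and Zhu [KRTZ23] improved both sides for nodes that start simultaneously. They gave an algorithm with $O(kn^{1+2/(k+1)})$ messages for odd $k$, and a lower bound of $\Omega((n/2)^{1+1/(k-1)})$.

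These bounds differ by a polynomial factor for every constant $k\ge4$. The algorithms spend two rounds on each stage of a tournament, one for challenges and one for replies. The lower bounds leave open that a stage could be completed in every round. *Are two rounds per stage really necessary?*

We show that they are, and determine the message complexity up to an absolute constant factor for all $k$. The main tool is an adversary that handles two rounds at once. It routes the messages of the first round so that no recipient is led to send many messages in the second.

**Short identifiers and other tasks.** Under a simultaneous start, the known $\Omega(n\log n)$ bound requires an identifier space of size $n^{\log_2 n}k^{\log_2 n-1}$ [KRTZ23]. Such identifiers do not fit in $O(\log n)$-bit messages. Our argument needs only $O(nk)$ identifiers. It also uses correctness only in its last step, and therefore extends to agreement.

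**Organization.** Section 1.1 states the model and the results. Section 2 proves the lower bound, with an informal overview in Section 2.1. Section 3 gives the matching algorithm, and Section 4 treats agreement.

### 1.1 Results

The $n$ nodes have distinct identifiers (IDs) from $\{1,\dots,N\}$ and know $n$, $N$ and $k$. Each node has ports $1,\dots,n-1$, which an adversary maps bijectively to the other nodes. In a round, a node sends at most one message on each port. It then receives the messages sent to it in that round and sees their arrival ports. Message complexity is the worst case over ID sets and port mappings.

Under *simultaneous wake-up*, all nodes start in round 1. Under *adversarial wake-up*, a node starts when the adversary wakes it or when it first receives a message. There is then no global clock, and rounds are counted from the first wake-up. Throughout, let
$$H:=\min\{\lceil k/2\rceil,\ \ln n\}.$$

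#### 1.1.1 Leader Election

In *implicit* election, exactly one node outputs "leader". In *explicit* election, every node also outputs the leader's ID. Our main result applies to the easiest version of the problem.

**Theorem 1.1 (Election lower bound).** *There are absolute constants $c_0>0$ and $n_0$ such that the following holds for all $n\ge n_0$, $k\ge1$ and $N\ge32nk$. Every deterministic $k$-round algorithm for implicit leader election under simultaneous wake-up sends at least $c_0Hn^{1+1/H}$ messages in some execution, regardless of message length.*

The bound is attained in the hardest version. The algorithm is that of [AG91] with the last-round shortcut of [KRTZ23]. We include it only to verify that the shortcut tolerates adversarial wake-up.

**Theorem 1.2 (Election upper bound).** *For all $n\ge3$ and $k\ge1$, there is a deterministic $k$-round algorithm for explicit leader election under adversarial wake-up that sends $O(Hn^{1+1/H})$ messages of $O(\log N)$ bits.*

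Thus, for $N\ge32nk$, all of these versions have the same complexity up to a constant factor. An even number of rounds is no better than the odd number below it. The exponents of $n$ for small $k$ are as follows.

| Rounds $k$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| Lower bound of [KRTZ23] | 3/2 | 4/3 | 5/4 | 6/5 | 7/6 | 8/7 |
| Tight bound (this paper) | 3/2 | 3/2 | 4/3 | 4/3 | 5/4 | 5/4 |

Some condition on $N$ is necessary. If $N=n$, the node with ID 1 can simply declare itself leader. If $k\ge N$, then $n-1$ messages suffice: node $x$ broadcasts in round $x$ unless it has already heard a broadcast. We do not determine the complexity for $N<32nk$, and we have not optimized constants.

#### 1.1.2 Agreement

In *implicit agreement* [AMP18], every node has an input bit. At least one node must decide, and all deciding nodes must decide the same bit, which must be the input of some node.

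**Theorem 1.3 (Agreement).** *For $n\ge n_0$, $k\ge1$ and $N\ge32nk$, deterministic $k$-round implicit agreement under simultaneous wake-up has message complexity $\Theta(Hn^{1+1/H})$. The same holds if all nodes must decide.*

### 1.2 Additional Related Work

Choosing port mappings adaptively, so that parts of a clique stay isolated, goes back to Korach, Moran and Zaks [KMZ84] and to [AG91]. The closest work to ours is [KRTZ23]. We use its framework of growing isolated sets, deleting costly ones from the ID space, and gluing isolated executions together to obtain two leaders. Passing to an independent set before each round is also familiar from Valiant's adversary for parallel maximum finding [Val75]. The new ingredients here are the two-round routing argument (Lemma 2.3) and the accounting that makes it tight for all $n$ and $k$.

Using time to save messages when IDs are small was studied on rings by Frederickson and Lynch [FL87]. Randomization changes the problem on cliques substantially: implicit election is then possible in $O(1)$ rounds with $O(\sqrt n\log^{3/2}n)$ messages, with high probability [KPP+15]. For networks of diameter two, see [CPR20, SBM26].

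## 2 Lower Bound for Leader Election

Fix a deterministic $k$-round algorithm under simultaneous wake-up that sends at most $M$ messages. Put $F:=\max\{1,M/n\}$ and $h:=\lceil k/2\rceil$. After adding a silent round if necessary, the algorithm has $2h$ rounds. Rounds $2j-1$ and $2j$ form *phase* $j$. We identify nodes with their IDs.

A port is *used* once a message has been sent or received on it. A node *opens* a port by sending on it while it is unused. We may assume that the algorithm is *orderly*: the ports that a node opens in a round are its lowest-numbered unused ports (Section 2.3.1).

The *reach* $\rho_t(v)$ is the largest port opened by $v$ in rounds $1,\dots,t$, or $0$ if there is none. All ports up to $\rho_t(v)$ are used, and every message has two endpoints. So every execution on $n$ nodes satisfies
$$\sum_v\rho_t(v)\le 2Fn.\tag{1}$$

**Clusters.** A *cluster* is a set $X$ of at most $n$ IDs together with, for each $v\in X$, a bijection from the ports $1,\dots,|X|-1$ to $X\setminus\{v\}$. A cluster of size $n$ is a network. We can run the algorithm on a cluster, with nodes still having $n-1$ ports, until some node opens a port $p\ge|X|$. If this does not happen in rounds $1,\dots,t$, the cluster is *closed through round* $t$.

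A cluster *extends* a family of disjoint clusters if its node set is their union and it keeps their port mappings. If the smaller clusters are all closed through round $t$, then, by induction on the round, each runs in the extension exactly as it does alone through round $t$.

**Stars.** Consider disjoint clusters closed through round $t$. The messages that a node $v\in X$ sends in round $t+1$ are determined by $X$ alone. Those on ports $p\ge|X|$ are called *pending*. By orderliness, they occupy exactly the ports $|X|,\dots,\rho_{t+1}(v)$. Put $q(v):=\max\{|X|-1,\rho_{t+1}(v)\}$.

A *star* with *center* $v$ is a possibly empty sequence $S$ of pending messages with distinct senders, all outside $X$. Suppose that in round $t+1$ the node $v$ receives

- the messages sent to it within $X$,
- the messages of $S$, on ports $q(v)+1,\dots,q(v)+|S|$,

and nothing else. We write $\rho(v,S)$ for its resulting reach after round $t+2$. This depends only on $X$ and on the contents of $S$. We use this notation only when $q(v)+|S|\le n-1$. Note that $\rho(v,S)\ge\rho_{t+1}(v)$, and that $X$ is closed through round $t+2$ if $\rho(v,\emptyset)<|X|$ for all $v\in X$.

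Stars with distinct centers are *compatible* if no message occurs twice in them and no unordered pair of nodes occurs twice as $\{\text{sender},\text{center}\}$. The next lemma, proved in Section 2.3.2, turns such stars into port mappings.

**Lemma 2.1 (Wiring Lemma).** *Let $n\ge20$. Consider disjoint clusters closed through round $t$, with union $V$ of size at most $n$, and compatible stars $(S_v)_{v\in Z}$ with $Z\subseteq V$. Suppose that one of the following holds.*

*(a) $Z=V$, and every pending message lies in a star.*

*(b) $|V|=n$, $|Z|\le n/2$, every star has at most $n/5$ messages, and $\rho_{t+1}(u)<n/4$ for all $u\in V$.*

*Then some extension of the clusters is closed through round $t+1$ and has $\rho_{t+2}(v)=\rho(v,S_v)$ for all $v\in Z$.*

**Warm-up: the exponent, informally.** Suppose that the nodes lie in closed clusters of size $g$. A typical cluster sends $O(Fg)$ messages in the next round, and these can be absorbed by merging clusters into blocks of size $G=CFg$, for a large constant $C$. Earlier adversaries pay this factor of $\Theta(F)$ in every round. We want the same blocks to absorb the following round as well.

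Call a star heavy if it gives its center reach above $G/16$. A typical block can afford $O(FG)$ messages, so it has only $O(F)$ disjoint heavy stars. Now assign pending messages to recipients greedily, keeping all stars light. Only $O(F)$ messages can get stuck, since each stuck message completes a heavy star at a recipient of its own.

We deliver each stuck message to a reserved node that hears nothing else from outside its cluster. This is harmless unless a star of at most one message is heavy. Such stars define a conflict graph on the clusters, and by (1) this graph has no large matching. Deleting a maximal matching leaves an independent set of clusters. Clusters therefore grow by a factor of $O(F)$ per *two* rounds, which suggests $F^{h}=\Omega(n)$ for constant $h$.

### 2.1 Proof Overview

The warm-up allows the algorithm to spend its entire budget in every phase, and so loses a factor of $h$. To recover this factor, we make clusters pay for their growth. A cluster is merged only when it would otherwise cease to be closed. It is then merged with clusters that demand about the same new size $G$, and we deliberately realize many of the stars responsible for that demand. Growing from size $g$ to size $G$ thus costs $\Omega(G/g)$ per node. A potential function adds these costs over the phases.

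To apply (1), we must assemble networks with exactly $n$ nodes. We therefore keep each cluster in several alternative versions of nearby sizes, which together form a *bundle*. We can then prescribe a quarter of the choices and still reach the exact size required.

Each phase discards bundles of total size $O(n)$, which is why $O(nk)$ IDs suffice. If the algorithm sends too few messages, many small closed clusters survive to the end. Two of them contain leaders, and we place both in one network.

### 2.2 Proof of Theorem 1.1

Until the final calculation, assume that $F\le n/2^{23}$. A *scale* is a real number $n/2^i$ with $i\ge0$ an integer. Define
$$\nu:=\lfloor256F\rfloor+1,\qquad g_0:=\text{the least scale}\ge32\nu,\qquad g_1:=16g_0,\qquad c:=\tfrac1{1536}.$$
Since $g_0<64\nu$ and $\nu\le257F$, we have $g_1\le2^{19}F\le n/16$.

**Bundles and couples.** A *bundle of scale* $g\ge g_0$ consists of a set $R$ of IDs and one *option* for each integer $s\in[g-2,g+2]$. This option is a family of disjoint clusters with $s$ nodes in total, all from $R$. Different options may overlap, since we use only one at a time. Bundles are *disjoint* if their sets $R$ are. The *mass* of a collection of bundles is the sum of their scales. To *pin* a bundle is to prescribe its option.

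The following elementary facts are proved in Section 2.3.3.

**Lemma 2.2 (Packing Lemma).** *Let $G$ be a scale.*

1. *Any list of scales that are each at most $G$ and sum to at least $G$ has a sublist with sum exactly $G$.*
2. *Suppose that $m\ge8$ disjoint bundles have mass $G$ and at most $m/4$ of them are pinned. For every integer $s\in[G-2,G+2]$, the remaining options can be chosen so that the total size is $s$.*

Fix a round $t$. A *couple* is a pair of disjoint bundles of the same scale, whose options consist of clusters closed through round $t$. A *short star* of the couple is given by an option of each bundle, a center $v$ in one of these two options, and a star $S$ that is either empty or a single pending message from the other option. Its *reach* is $\rho(v,S)$.

Our main tool carries couples through two more rounds. We prove it in Section 2.3.4.

**Lemma 2.3 (Merging Lemma).** *Consider a collection of disjoint couples, each with a marked short star. Suppose that each couple, of scale $g$ say, has a target scale $G$ with $16g\le G\le n/8$ such that all its short stars have reach at most $G/16$.*

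*After discarding couples of total mass less than $5n/4$, the rest can be partitioned into blocks. The couples of a block share a target $G$ and have total mass $G$. If the block has $m$ bundles, then for each integer $s\in[G-2,G+2]$ there is a cluster $V$ of size $s$ with the following properties.*

1. *(Isolation) $V$ extends one option from each of the $m$ bundles and is closed through round $t+2$.*
2. *(Payment) For at least $m/16$ couples, $V$ uses the options of the marked star $(v,S)$, and $\rho_{t+2}(v)=\rho(v,S)$ in $V$.*

Each block thus becomes a bundle of scale $G$ whose options are single clusters.

**The potential.** For a parameter $\lambda\ge e$, to be chosen later, define
$$\Phi_j(g):=\lambda\ln(g/g_1)-(j-1)\lambda\ln(\lambda/e).$$
Using $\ln(ey)\le y$ with $y=G/(g\lambda)$, we have for all $g,G>0$
$$\Phi_j(g)\le\Phi_{j-1}(g)\qquad\text{and}\qquad\Phi_j(G)\le\Phi_{j-1}(g)+G/g.\tag{2}$$

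A *$j$-pool* is a collection of disjoint bundles with scales in $[g_1,n/8]$ such that every option of a bundle of scale $g$ is a single cluster $X$, closed through round $2j$, with
$$\sum_{v\in X}\min\{\rho_{2j}(v),\,g/2\}\ \ge\ c\,g\,\Phi_j(g).\tag{3}$$

**Lemma 2.4 (First phase).** *Every set $U$ of at least $16n$ IDs contains a $1$-pool of mass at least $|U|/2-6n$.*

*Proof.* Take $t=0$ and regard every node as a cluster of size one. Fewer than $n$ nodes have $\rho_1(v)>g_0$, since $n$ such nodes would violate (1). Delete them.

Among the remaining nodes, take a maximal node-disjoint family of stars with $|S|\le1$ and $\rho(v,S)>g_0$, where a star involves its center and its sender. Suppose that the family has at least $\lfloor n/2\rfloor$ members. Keep $\lfloor n/2\rfloor$ of them and add undeleted nodes until there are $n$ nodes. Lemma 2.1(b) gives a network whose total reach exceeds $\lfloor n/2\rfloor g_0>2Fn$, contradicting (1). So the family involves fewer than $n$ nodes, and we delete these too. By maximality, every star with $|S|\le1$ on the surviving nodes has $\rho(v,S)\le g_0$.

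Split the survivors into sets of $\lfloor g_0+2\rfloor\le2g_0$ IDs, ignoring the remainder. Make each set a bundle of scale $g_0$ whose options are arbitrary families of one-node clusters of the required sizes. The total mass is at least $(|U|-2n)/2-g_0\ge|U|/2-2n$.

Pair the bundles into couples, losing at most one bundle. Mark arbitrary short stars and apply Lemma 2.3 with target $g_1=16g_0$. These two steps lose mass less than $4n$. The resulting bundles satisfy (3) because $\Phi_1(g_1)=0$. ∎

**Lemma 2.5 (Later phases).** *Suppose that $2\le j\le h$ and $F<\frac c2\Phi_h(n/8)$. From a $(j-1)$-pool of mass $W$, one can construct a $j$-pool of mass at least $W-4n$ on the same IDs.*

*Proof.* Let $t=2j-2$. Keep unchanged every bundle all of whose options are closed through round $t+2$. It still satisfies (3), by (2) and because reach never decreases.

Pair the other bundles into couples of equal scale. At most one bundle per scale is left over, so this loses mass at most $n/4$. We give each couple a *demand* $d$ and a marked star.

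- The couple is *loud* if some node $v$ in one of its options has $\rho_{t+1}(v)\ge n/4$. In this case, let $d:=\rho_{t+1}(v)$ and mark an empty star at $v$ in that option.
- Otherwise, let $d$ be the largest reach of a short star of the couple, and mark a short star attaining it.

Every couple of scale $g$ has
$$d\ge g-2\ge 3g/4.\tag{4}$$
For a loud couple this follows from $g\le n/8$. For any other couple, some option $X$ is not closed through round $t+2$, so some $v\in X$ has $\rho(v,\emptyset)\ge|X|\ge g-2$.

**Claim 2.6.** *Take couples with $m$ bundles of total mass $W'$, and choose one option from each bundle. Let $G>0$, and give each node in an option of scale $g$ a weight $w(v)\ge\min\{\rho_t(v),g/2\}$. Suppose that for at least $m/16$ couples, the marked options are chosen and the marked center has weight at least $d$, where the demand $d$ exceeds $G/32$. Then $\sum_vw(v)\ge c\,W'\Phi_j(G)$.*

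*Proof.* Each of these centers contributes at most $g/2$ to the left side of (3). By (4), its weight exceeds that contribution by at least $d-g/2\ge d/3>G/96$. Let $\gamma_1,\dots,\gamma_m$ be the scales of the bundles. By (3) and then (2),
$$\sum_vw(v)\ \ge\ \sum_{a=1}^m c\gamma_a\Phi_{j-1}(\gamma_a)+\frac m{16}\cdot\frac G{96}\ =\ \sum_{a=1}^m c\gamma_a\Big(\Phi_{j-1}(\gamma_a)+\frac G{\gamma_a}\Big)\ \ge\ c\,W'\Phi_j(G).\qquad∎$$

We now discard two classes of couples: the loud ones, and those that are not loud but have $d>n/128$. We show that each class has mass less than $n$.

Suppose that one class has mass at least $n$. The mass of a couple is a scale of at most $n/4$. So Lemma 2.2(1) gives couples in this class with mass exactly $n$, and they contain $m\ge8$ bundles. Pin $\lfloor m/8\rfloor\ge m/16$ of these couples to their marked options. By Lemma 2.2(2), the other options can be chosen to give exactly $n$ nodes.

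For the loud class, extend the clusters to a network arbitrarily. For the other class, apply Lemma 2.1(b) to the marked stars of the pinned couples. In both cases, the marked center of each pinned couple has $\rho_{t+2}(v)\ge d>n/128$. Claim 2.6, with $w=\rho_{t+2}$ and $G=n/8$, gives
$$\sum_v\rho_{t+2}(v)\ \ge\ cn\,\Phi_j(n/8)\ \ge\ cn\,\Phi_h(n/8)\ >\ 2Fn,$$
contradicting (1).

Give each remaining couple the least scale $G\ge16d$ as its target. Then $G\le n/8$ and $G/32<d\le G/16$. By (4) we have $G\ge12g$, and hence $G\ge16g$ because both are scales. So Lemma 2.3 applies.

Each option of a resulting bundle satisfies (3), by the payment property and Claim 2.6 with $w(v)=\min\{\rho_{t+2}(v),G/2\}$ and $W'=G$. The total mass lost is less than $n/4+2n+5n/4<4n$. ∎

Iterating gives the following statement. Its proof has used only the message bound, and not the correctness of the algorithm.

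**Corollary 2.7 (Isolation).** *Suppose that $F\le n/2^{23}$, and that either $h=1$ or $F<\frac c2\Phi_h(n/8)$ for some $\lambda\ge e$. Then every set of $16nk$ IDs contains an $h$-pool of mass at least $2n$.*

*Proof.* Lemmas 2.4 and 2.5 leave mass at least $8nk-6n-4n(h-1)\ge4nk-2n\ge2n$. ∎

**Claim 2.8 (Gluing).** *Let $P$ and $P'$ be $h$-pools of mass $n$ on disjoint sets of IDs. Suppose that every network on IDs from $P$ has a node with output $a$, and every network on IDs from $P'$ has a node with output $a'$. Then some network has two distinct nodes with outputs $a$ and $a'$.*

*Proof.* By Lemma 2.2, we can split $P$ into two halves of mass $n/2$, and choose options for all of $P$ with $n$ nodes in total. Extend them to a network. Some chosen cluster $X$ contains a node with output $a$. Since all the clusters are closed through round $2h$, this output is determined by $X$ alone. In the same way, find a cluster $X'$ in $P'$ containing a node with output $a'$.

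The halves containing $X$ and $X'$ have total mass $n$ and at least eight bundles. Pin $X$ and $X'$, use Lemma 2.2(2) to obtain exactly $n$ nodes, and extend to a network. Both outputs occur in it. ∎

**Completing the proof.** Suppose that the algorithm elects a leader and that the hypotheses of Corollary 2.7 hold. By Lemma 2.2(1), the resulting pool contains two disjoint pools of mass $n$. Claim 2.8 then gives a network with two leaders. So the hypotheses must fail. We deduce that
$$F\ \ge\ 2^{-24}c\cdot z\,n^{1/z}\qquad\text{for some real }z\in[1,h].\tag{5}$$

If $F>n/2^{23}$, take $z=1$. Otherwise $h\ge2$, and $F\ge\frac c2\Phi_h(n/8)$ for every $\lambda\ge e$. Put
$$x:=\frac n{8g_1}\ge\frac n{2^{22}F}\ge2,\qquad y:=\min\{h-1,\ln x\},\qquad\lambda:=x^{1/y}\ge e.$$
For either value of $y$, we have $\Phi_h(n/8)=y\lambda$. Therefore
$$F\ge\frac{cy}2\Big(\frac n{2^{22}F}\Big)^{1/y}.$$
With $z:=y+1\le h$, this rearranges to $F\ge(cy/2)^{y/z}(n/2^{22})^{1/z}$. The inequality $p^p(1-p)^{1-p}\ge1/2$ at $p=y/z$ says that $y^{y/z}\ge z/2$, and (5) follows.

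The function $zn^{1/z}$ decreases for $z\le\ln n$ and increases afterwards. Its minimum on $[1,h]$ is therefore $Hn^{1/H}\ge e\ln n$. For large $n$, (5) forces $F>1$, so $M=Fn\ge2^{-24}c\,Hn^{1+1/H}$. This proves Theorem 1.1. ∎

### 2.3 Deferred Proofs

#### 2.3.1 Orderly Algorithms

Given any algorithm, let each node simulate it on virtual ports, maintaining a bijection between used virtual ports and used physical ports. When the simulation opens virtual ports, the node assigns them its lowest unused physical ports. When messages arrive on unused physical ports, it assigns them its lowest unused virtual ports.

At the end of an execution, extend each node's bijection to all ports. The simulated execution is then an execution of the original algorithm under a permuted port mapping. So the new algorithm is orderly, solves the same task, and has the same round and message bounds.

#### 2.3.2 The Wiring Lemma

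**Proof of Lemma 2.1.** We first give every pending message a destination. A message in $S_v$ has destination $v$.

In case (b), consider a node $u$ in a cluster $X$ that has further pending messages. Put $S_u=\emptyset$ if $u\notin Z$. Give these messages distinct destinations outside $Z\cup X$ that are not senders in $S_u$. There are at most $\rho_{t+1}(u)-|X|+1$ such messages and at least $n/2-|X|-n/5$ eligible nodes. This is enough because $n/4+1+n/5\le n/2$.

Now let the ports of each node $u$ lead, in order, to

1. the other nodes of its cluster, as before;
2. the destinations of its pending messages;
3. the senders in $S_u$, in the order of the star;
4. all remaining nodes of $V$.

Compatibility and our choice of destinations ensure that no node is listed twice. This defines a cluster on $V$ that is closed through round $t+1$. In that round, each $v\in Z$ receives from outside its old cluster exactly the messages of $S_v$, on the ports following $q(v)$. Hence $\rho_{t+2}(v)=\rho(v,S_v)$. ∎

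#### 2.3.3 The Packing Lemma

**Proof of Lemma 2.2.** For item 1, add the scales in nonincreasing order. Before a scale is added, both the current sum and $G$ are integer multiples of it. So the sum cannot jump over $G$.

For item 2, suppose that $b\le m/4$ bundles are pinned. A pinned option has size at most $g+2$, and every other bundle has an option of size at most $g-1$. So we can make the total at most
$$G+2b-(m-b)\le G-m/4\le G-2.$$
Symmetrically, we can make it at least $G+2$. Changing one option size by one at a time attains every integer in between. ∎

#### 2.3.4 The Merging Lemma

**Proof of Lemma 2.3.** Every node in a couple with target $G$ satisfies
$$\rho_{t+1}(v)\le\rho(v,\emptyset)\le G/16.\tag{6}$$

**Forming blocks.** For each target $G$, repeatedly use Lemma 2.2(1) to extract a set of couples of mass exactly $G/4$, called a *quarter*. Group the quarters four at a time into blocks, and number the quarters of each block cyclically. Mass less than $G$ remains for this target, and hence less than $n/4$ over all targets. Discard it.

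A block has $m\ge16$ bundles. Pin $\lfloor m/8\rfloor\ge m/16$ of its couples to their marked options. For each integer $s\in[G-2,G+2]$, use Lemma 2.2(2) to choose the other options so that the total size is $s$. Call the resulting family of clusters a *layout*. With its layouts as options, the block is itself a bundle of scale $G$.

**Discarding bad blocks.** A star within a layout is *heavy* if $\rho(v,S)>G/16$, and *light* otherwise. A layout is *bad* if it contains $\nu$ compatible heavy stars. A block is bad if one of its layouts is.

We show that the bad blocks have mass less than $n$. Otherwise, choose bad blocks of mass exactly $n$. There are $b\ge8$ of them. Pin the $\lfloor b/4\rfloor\ge b/8$ blocks of largest scale to bad layouts. The pinned blocks have mass at least $n/8$. By Lemma 2.2(2), choose layouts for the others so that there are exactly $n$ nodes.

Take $\nu$ compatible heavy stars from each pinned block. Since $\nu\le G/32$, there are at most $n/32$ centers in total. Each star has at most $G+2\le n/5$ messages. Together with (6), this lets us apply Lemma 2.1(b). In the resulting network,
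$$\sum_v\rho_{t+2}(v)\ \ge\ \sum_{\text{pinned blocks}}\nu\cdot\frac G{16}\ \ge\ \frac{\nu n}{128}\ >\ 2Fn,$$
contradicting (1). We discard all bad blocks, bringing the total loss to less than $5n/4$.

**Placing most messages.** Fix a layout of a remaining block, with node set $V$. We will place every pending message in a star while keeping all stars light.

In each pinned couple, call the center of the marked star and its sender, if any, *frozen*. In each chosen option of the original bundles, *reserve* $2\nu$ nodes that are not frozen. Call all other nodes *ordinary*. An option of scale $g\ge32\nu$ has at most one frozen node, so it has at least $g-3-2\nu\ge g/2$ ordinary nodes. Each quarter therefore has at least $G/8$ ordinary nodes.

Start with the marked stars of the pinned couples, and with empty stars at all other nodes. These stars are light by hypothesis. Then repeat the following step for as long as possible. Take an unplaced pending message and append it to the star of an ordinary node in the quarter following its sender's quarter, provided that this star stays light and its senders stay distinct. Let $L$ be the set of messages still unplaced at the end.

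We claim that $|L|<\nu$. Suppose instead that $\mu_1,\dots,\mu_\nu\in L$ are distinct. By (6), the sender of $\mu_i$ has at most $G/16$ pending messages. So at least $G/8-G/16\ge\nu$ ordinary nodes in the next quarter have no message from this sender in their stars. Choose such a node $v_i$ for each $i$, with $v_1,\dots,v_\nu$ distinct.

Since the process has stopped, appending $\mu_i$ to the star of $v_i$ makes it heavy. These $\nu$ heavy stars share no message, and each has distinct senders. All their messages go from one quarter to the next around a cycle of length four, so no pair of nodes occurs in both directions. The stars are therefore compatible, and the layout is bad. This contradiction proves the claim.

**Placing the rest.** For each $\mu\in L$, consider the couple containing its sender. Assign $\mu$ to a reserved node in the other option of this couple. We use a different reserved node for each message, and never one that is the sender of a message in $L$. This is possible because the option has $2\nu>2|L|$ reserved nodes. The reserved node's star was empty, so it is now a short star of the couple and is light.

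The final stars are compatible. Every message is placed once, and every star has distinct senders, so it remains to exclude a pair of nodes occurring in both directions. Between different quarters, messages only go forward around the cycle. Within a quarter, each message stays in its couple and is either marked or in $L$. The recipient of a message in $L$ sends no message of either kind, and a couple has at most one marked message. So no such pair exists.

Lemma 2.1(a) now gives a cluster on $V$ in which
$$\rho_{t+2}(v)=\rho(v,S_v)\le G/16<|V|\qquad\text{for every }v\in V.$$
This cluster is closed through round $t+2$. The marked stars of the pinned couples were never changed, which gives the payment property. ∎

## 3 Low-Round Algorithm under Adversarial Wake-Up

We now prove Theorem 1.2, following [AG91, KRTZ23]. Candidates challenge more and more referees, and each referee supports only one candidate per level. Let $\ell:=\lceil H\rceil$, so that $2\ell-1\le k$. For $0\le i\le\ell$, put $a_i:=\min\{n-1,\lceil n^{i/\ell}\rceil\}$.

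**Algorithm 1: Elect.** Each node follows these rules in parallel. A request and a reply due on the same port are combined into one message.

1. *Candidate.* A node woken by the adversary is a candidate and counts rounds from its own wake-up. For $i=1,\dots,\ell$:
   - In its round $2i-1$, it sends the level-$i$ request $(i,\mathrm{ID})$ on ports $1,\dots,a_i$.
   - If $i<\ell$ and fewer than $a_i$ replies arrive in its round $2i$, it stops being a candidate.
2. *Referee.* For each $i<\ell$, the first time a node receives level-$i$ requests, it replies in the next round to the one with the largest ID. It answers no other level-$i$ request, then or later.
3. *Output.* At the end of the first round in which a node sends or receives level-$\ell$ requests, it outputs the largest ID among those requests and halts.

**Proof of Theorem 1.2.** We begin with correctness. Let $v^*$ have the largest ID among the nodes woken in round 1. No level-$i$ request is sent before round $2i-1$, and those sent in that round come from nodes woken in round 1. By induction on $i$, every referee of $v^*$ replies to it at every level $i<\ell$. So in round $2\ell-1$, the node $v^*$ sends a request on all $a_\ell=n-1$ ports. Every node then outputs the ID of $v^*$.

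For the message bound, note that each node replies at most once per level. Hence at most $n/a_i$ candidates complete level $i<\ell$. As $a_0=1$, the number of level-$(i+1)$ requests is at most $na_{i+1}/a_i\le2n^{1+1/\ell}$ for every $0\le i<\ell$. There are at most $n$ replies per level. The total is at most $3\ell n^{1+1/\ell}\le6Hn^{1+1/H}$. ∎

## 4 Agreement

**Proof of Theorem 1.3.** For the upper bound, run Algorithm 1 and attach the sender's input to each level-$\ell$ request. Every node decides the leader's input.

For the lower bound, take two disjoint sets of $16nk$ IDs. Fix the input to be $0$ on the first set and $1$ on the second. The behavior of a node now depends only on its ID and what it receives, as in Section 2.

Suppose that the hypotheses of Corollary 2.7 hold. Then each set contains an $h$-pool of mass exactly $n$, by that corollary and Lemma 2.2(1). Every network on the first set has a node deciding $0$, and every network on the second has a node deciding $1$. Claim 2.8 gives a network in which both decisions occur, contradicting agreement. So the hypotheses fail, and the calculation starting at (5) gives $M\ge c_0Hn^{1+1/H}$. ∎
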